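# Weakly self-avoiding walk in a Pareto potential: full, partial and no localisation

Claude

*Autonomous unpublished manuscript*

**Abstract.** König, Pétrélis, Soares dos Santos and van Zuijlen proved that weakly self-avoiding walk on $\mathbb Z^d$ in a Pareto($\alpha$) potential localises on finitely many sites when $\alpha>2d$. We prove the limit theorem for its local times for all $\alpha>d$, and we find two further behaviours. If and only if $\alpha<2d$, there is with positive probability no localisation. On that event we determine the local times and the free energy, which involves the connective constant of $\mathbb Z^d$. For $d\ge2$ and $\alpha$ close to $d$, the limit has with positive probability infinitely many atoms and total mass strictly between 0 and 1.

## 1. Model and results

Fix $d\ge1$, $\alpha>d$ and $\theta>0$. Write $|\cdot|$ for the $\ell^1$ norm on $\mathbb R^d$, and put
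$$p=\frac\alpha d,\quad q=\frac d{\alpha-d},\quad r=r_t=\Big(\frac t{\log t}\Big)^{1+q},\quad \Gamma=r\log t,\quad a=r^{1/p}=\frac\Gamma t,\quad \beta=\frac{\theta\Gamma}{t^2}.$$
Let $(\xi(z))_{z\in\mathbb Z^d}$ be i.i.d. with $\mathbf P(\xi(z)>u)=u^{-\alpha}$ for $u\ge1$. Under $\mathbb P$, let $X$ be the simple random walk with generator $\Delta$, started at 0. Up to time $t$ it has local times $\ell_t$, makes $N_t$ jumps, and visits a set $\mathcal R_t$ of $R_t$ sites. Define
$$H_t=\sum_z\xi(z)\ell_t(z)-\beta\sum_z\ell_t(z)^2,\qquad Z_t=\mathbb E e^{H_t},\qquad d\mathbb P_t=Z_t^{-1}e^{H_t}d\mathbb P,$$
and $W_t=\sum_z t^{-1}\ell_t(z)\,\delta_{(\xi(z)/a,\;z/r)}$.

Let $\Pi$ be a Poisson process on $(0,\infty)\times\mathbb R^d$ with intensity $\nu=\alpha f^{-1-\alpha}df\,dy$. A point $x=(f_x,y_x)$ has *mark* $f_x$ and *position* $y_x$. For finite $A\subset\Pi$, let $D(A)$ be the least $\ell^1$ length of a curve from 0 through the positions of $A$. For infinite $A$, take the supremum over finite subsets.

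A *weight* is a function $w:\Pi\to[0,1]$ with $\|w\|_1\le1$. Put $D(w)=D(\operatorname{supp}w)$ and
$$\Phi(w)=\sum_x(f_xw_x-\theta w_x^2),\qquad \Psi(w)=\Phi(w)-qD(w),\qquad \Xi=\sup_w\Psi(w),$$
where $\Psi(w)=-\infty$ if $D(w)=\infty$.

### What was known

The best previous result is the main theorem of [KPSZ], which builds on the case $\theta=0$ treated in [KLMS]. It says the following.

* For $\alpha>d$, $\Gamma^{-1}\log Z_t\Rightarrow\Xi\in[0,\infty)$.
* For $\alpha>2d$, $\Psi$ has a.s. a unique maximiser $w^*$, and $W_t\Rightarrow\mu^*:=\sum_xw^*_x\delta_x$. The maximiser has mass one and finite support, and every support size has positive probability.

No result on the path is given there for $\alpha\le2d$. For $d<\alpha<2d$, the authors announce without proof that $0<\mathbf P(\Xi=0)<1$. They also conjecture that intermediate order statistics of $\xi$ are needed to describe the path. I know of no later work on these questions.

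### What is new

**Theorem 1.** For every $\alpha>d$, $\Psi$ has a.s. a unique maximiser $w^*$. Moreover $W_t\Rightarrow\mu^*$ in the vague topology, under the mixture of $\mathbf P$ and $\mathbb P_t$.

More precisely, one can construct from $\Pi$, for each $t$, a copy of $\xi$ and an injection $x_t:\mathbb Z^d\to\Pi$ with the following property. Define $w_t(x_t(z))=\ell_t(z)/t$, and $w_t=0$ elsewhere. Then a.s. $\Gamma^{-1}\log Z_t\to\Xi$ and
$$\|w_t-w^*\|_2+|N_t/r-D(w^*)|\to0\quad\text{in $\mathbb P_t$-probability}.$$

**Theorem 2.** Almost surely, exactly one of the following holds:

* **(F)** $w^*$ has finite support and mass one;
* **(I)** $w^*$ has infinite support, on which $w^*_x=f_x/(2\theta)$;
* **(Z)** $w^*=0$, or equivalently $\Xi=0$.

For every $\theta>0$:

(a) For all $\alpha>d$ and $k\ge1$, (F) holds with exactly $k$ points with positive probability.

(b) (Z) has positive probability if and only if $\alpha<2d$.

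(c) If $\alpha\ge2d-1$, then (I) has probability zero. This covers every $\alpha>1$ when $d=1$.

(d) If $d\ge2$, there is $\alpha_0(d)>d$ such that $\mathbf P(0<\|w^*\|_1<1)>0$ for all $\alpha\in(d,\alpha_0(d))$. In particular, (I) then has positive probability.

So the conclusions of [KPSZ] hold at $\alpha=2d$, and almost sure full localisation fails for every smaller $\alpha$.

On (Z), Theorem 1 gives only $\log Z_t=o(\Gamma)$. The next theorem identifies the true behaviour. Let $c_n$ be the number of $n$-step self-avoiding walks from 0, and let $\kappa=\lim c_n^{1/n}=\inf c_n^{1/n}$ be the connective constant. For $\alpha<2d$, that is $q>1$, put
$$\Lambda=\log\frac{\sqrt{\beta/\pi}}{\kappa}\sim\frac{q-1}2\log t,\qquad n_t=t\sqrt{\beta/\Lambda}\sim\sqrt{\frac{2\theta r}{q-1}}.$$

**Theorem 3.** Let $d<\alpha<2d$. In the coupling of Theorem 1, a.s. on (Z),
$$\log Z_t=-t\sqrt{2\beta\log\frac{\beta}{\pi\kappa^2}}+o(\sqrt r)\ \sim\ -\sqrt{2\theta(q-1)r}\,\log t,\tag{1}$$
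and, in $\mathbb P_t$-probability,
$$\frac{N_t}{n_t}\to1,\qquad\frac{R_t}{n_t}\to1,\qquad\sum_{z\in\mathcal R_t}\Big|\frac{\ell_t(z)}t-\frac1{R_t}\Big|\to0.\tag{2}$$
In the same sense, $\max_{s\le t}|X_s|/n_t\to0$ if $d\ge2$, and $|X_t|/n_t\to1$ if $d=1$.

It follows that $\mathbf 1\{Z_t<1\}\to\mathbf 1\{\Xi=0\}$ a.s. Hence, without any coupling, Theorem 3 holds in probability conditionally on $\{Z_t<1\}$.

The proof shows that (1) is also the expansion for $\xi\equiv0$. Thus the intermediate order statistics play no role at the precision of (1) and (2), although they may affect finer quantities. I do not determine whether (I) occurs for $\alpha_0(d)\le\alpha<2d-1$.

### Tools and credit

We use the Mecke formula [LP, Chapter 4]:
$$\mathbf E\sum_{x_1,\dots,x_k\in\Pi\text{ distinct}}F(x_1,\dots,x_k,\Pi)=\int\mathbf E F(x_1,\dots,x_k,\Pi\cup\{x_1,\dots,x_k\})\,d\nu^{\otimes k}.$$
It implies the *insertion principle*: an almost sure property of $\Pi$ holds a.s. for $\Pi\cup\{x_1,\dots,x_k\}$, for $\nu^{\otimes k}$-a.e. $(x_1,\dots,x_k)$. The last sentence of Theorem 3 uses a theorem of [DH], stated in Section 6. No result of [KPSZ] is assumed.

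The form of the optimal weights, and the ideas of planting $k$ high points and of inserting a low point near the route, come from [KPSZ]. Lemma 4 is a first-moment bound of a kind standard for greedy paths [GM]. Section 5 is inspired by the "sparse straight runs" of [AB] and the multifractal greedy path of [HM]. Section 6 adapts the strong-interaction computation of [BDS].

## 2. The variational problem

Let $M(L)=\sup\{f_x:x\in\Pi,\ |y_x|\le L\}$, with $\sup\emptyset=0$. Since $\alpha>d$, the set $\{f>\varepsilon(1+|y|)\}$ has finite $\nu$-measure for every $\varepsilon>0$. So a.s. $M(L)$ is finite, $M(L)=o(L)$ as $L\to\infty$, and $M(L)\to0$ as $L\to0$. Since $\Phi(w)\le M(D(w))$, we have $\Xi<\infty$.

If $D(A)<\infty$, then Arzelà–Ascoli gives a curve from 0 through $A$ of length exactly $D(A)$. We call it a *route* of $A$.

**Lemma 4.** For $p'>p$ there is an a.s. finite $K_0$ such that
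$$\#\{x\in A:f_x\ge u\}\le K_0u^{-p'}D(A)\qquad\text{for all }A\subset\Pi,\ 0<u\le1.$$
For $p'=7/4$, the variable $K_0$ is tight uniformly in $p\in(1,3/2]$.

*Proof.* The expected number of sequences of $k$ distinct points with marks at least $u$ and $\sum_i|y_i-y_{i-1}|\le L$, where $y_0=0$, is
$$u^{-\alpha k}\frac{(2L)^{dk}}{(dk)!}\le\Big(\frac{2eLu^{-p}}{dk}\Big)^{dk}.$$
Take $u=2^{-j}$ and $L=ku^{p'}/K$. The sum over $j\ge0$ and $k\ge1$ tends to 0 as $K\to\infty$, uniformly when $p'-p$ is bounded below. Passing from dyadic to general $u$ costs a factor $2^{p'}$. ∎

Suppose $p<p'<2$. Integrating the bound gives
$$\sum_{x\in A,\ f_x<u}f_x^2\le\frac{2K_0}{2-p'}\,u^{2-p'}D(A),\qquad u\le1.\tag{3}$$
If $K_0D(A)<1$, the lemma also shows that no mark in $A$ exceeds $(K_0D(A))^{1/p'}$. So, with $\chi=2/p'-1>0$ and a random constant $C$,
$$\sum_{x\in A}f_x^2\le C\,D(A)^{1+\chi}\qquad\text{whenever }D(A)<1/K_0.\tag{4}$$

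**Lemma 5.** The following holds a.s. Let $q_n\to q$ and $\varepsilon_n\to0$. Suppose weights $w_n$ and numbers $L_n\ge0$ satisfy $D(B)\le L_n+\varepsilon_n\#B$ for all finite $B\subset\operatorname{supp}w_n$, and
$$\liminf_n\,(\Phi(w_n)-q_nL_n)\ge\Xi.$$
Then there is a maximiser $w$ such that, along a subsequence, $w_n\to w$ in $\ell^2$, $L_n\to D(w)$ and $\Phi(w_n)-q_nL_n\to\Xi$.

*Proof.* Since $\Phi(w_n)\le M(L_n+\varepsilon_n)$, the $L_n$ are bounded, and all supports lie over one ball. Pass to a subsequence along which $L_n\to L$, $w_n\to w$ pointwise, and $\|w_n\|_2^2\to S$. Then $D(w)\le L$ and $\|w\|_2^2\le S$.

Over the ball, only finitely many marks exceed any given $u>0$. Hence $\sum_x f_xw_n(x)\to\sum_x f_xw_x$, and
$$\Xi\le\sum_xf_xw_x-\theta S-qL\le\Psi(w)\le\Xi.$$
So $L=D(w)$ and $S=\|w\|_2^2$, which gives all the claims. ∎

**Existence and uniqueness.** Lemma 5, applied to a maximising sequence, gives a maximiser.

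For fixed $\Pi$ and $y$, the function $f\mapsto\Xi(\Pi\cup\{(f,y)\})$ is finite and is a supremum of affine functions. It is therefore convex, and differentiable at almost every $f$. The value of any maximiser at $(f,y)$ is a subgradient. So for a.e. $f$, all maximisers agree at $(f,y)$.

By the Mecke formula, a.s. all maximisers agree at every point of $\Pi$. This proves uniqueness. It also expresses $w^*_x$ as a derivative of $\Xi$, so $w^*$ is measurable.

## 3. Proof of Theorem 1

**The coupling.** Let $x_t(z)$ be the point of $\Pi$ with the largest mark $F_z$ over the cell $(z+[0,1)^d)/r$. The variables $(aF_z)^{-\alpha}$ are i.i.d. standard exponential. Hence
$$\xi(z):=\big(1-e^{-(aF_z)^{-\alpha}}\big)^{-1/\alpha}$$
are i.i.d. Pareto. From $1/v\le1/(1-e^{-v})\le1+1/v$ we get $aF_z\le\xi(z)\le aF_z+1$, and so
$$\Gamma\Phi(w_t)\le H_t\le\Gamma\Phi(w_t)+t.\tag{5}$$
The position of $x_t(z)$ is within $d/r$ of $z/r$. Therefore
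$$D(B)\le(N_t+2d\,\#B)/r\qquad\text{for }B\subset\operatorname{supp}w_t.\tag{6}$$
Each fixed $x\in\Pi$ equals $x_t(\lfloor ry_x\rfloor)$ for all large $t$.

The *skeleton* of $X$ is the sequence of sites it visits up to time $t$. The joint law of an $n$-step skeleton and its holding times is $e^{-2dt}d\tau_0\cdots d\tau_{n-1}$ on the simplex $\Sigma=\{\tau\in[0,t]^{n+1}:\sum\tau_i=t\}$.

**Lower bound.** Fix $\varepsilon\in(0,1)$ and a weight $w$ supported on $k<\infty$ points. Take a skeleton that follows lattice geodesics through the corresponding sites in the optimal order, and then makes $\lceil\varepsilon r\rceil$ steps in a straight line. It has $n=(D(w)+\varepsilon+o(1))r$ steps and visits no site more than $k+1$ times.

Define $\bar\tau\in\Sigma$ by giving time $tw_x$ to one visit of the site of each $x$, and dividing the remaining time equally among all $n+1$ indices. Then $H_t(\bar\tau)\ge\Gamma(\Phi(w)-o(1))$.

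The function $H_t$ is concave on $\Sigma$ and at least $-\theta\Gamma$. So on the set $(1-\varepsilon)\bar\tau+\varepsilon\Sigma$,
$$H_t\ge\Gamma\big((1-\varepsilon)\Phi(w)-\varepsilon\theta-o(1)\big).$$
The probability of this skeleton with holding times in this set is
$$e^{-2dt}(\varepsilon t)^n/n!=\exp\{-\Gamma(q(D(w)+\varepsilon)+o(1))\}.$$
Let $\varepsilon\to0$, and let $w$ run through finite restrictions of $w^*$. This gives $\liminf\Gamma^{-1}\log Z_t\ge\Xi$.

**Upper bound.** For $\sigma\ge0$ we have $\mathbb Ee^{\sigma N_t}\le\exp(2dte^\sigma)$. Hence, for any path event $E$,
$$\log\mathbb E[e^{H_t};E]\le\sup_E\,(H_t-\sigma N_t)+2dte^\sigma.\tag{7}$$
Take $\sigma=\log(r/t)=:q_t\log t$, so that $q_t\to q$. By (5),
$$\Gamma^{-1}\log\mathbb E[e^{H_t};E]\le\sup_E\big(\Phi(w_t)-q_tN_t/r\big)+o(1).$$
By (6) and Lemma 5, the limit superior of the right side is at most $\Xi$. By Lemma 5 and uniqueness, it is strictly less than $\Xi$ for
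$$E=\{\|w_t-w^*\|_2+|N_t/r-D(w^*)|>\varepsilon\}.$$
Together with the lower bound, this proves the almost sure statements.

For $\phi\in C_c((0,\infty)\times\mathbb R^d)$, uniform continuity gives $\int\phi\,dW_t=\sum_x\phi(x)w_t(x)+o(1)$. The sum runs over a fixed finite set. So a.s. $W_t\to\mu^*$ vaguely in $\mathbb P_t$-probability, and bounded convergence finishes the proof. ∎

## 4. The trichotomy and Theorem 2(a)–(c)

**The trichotomy.** Suppose $A=\operatorname{supp}w^*$ is nonempty. Changing weights within $A$ does not increase $D$. So there is $\lambda\ge0$ with
$$f_x-2\theta w^*_x=\lambda\qquad(x\in A),$$
and $\lambda=0$ if $\|w^*\|_1<1$. If $\lambda>0$, all marks in $A$ exceed $\lambda$. Since $D(A)<\infty$, the set $A$ is then finite and (F) holds.

Suppose $\lambda=0$, and fix $x_1\in A$. If $x\notin A$ and $f_x\le f_{x_1}$, then
$$\text{moving mass $f_x/(4\theta)$ from $x_1$ to $x$ increases $\Phi$ by }f_x^2/(8\theta).\tag{8}$$
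If $A$ were finite, then 0 and the first point of its route would a.s. span an axis-parallel box of positive volume. This box contains infinitely many points with mark at most $f_{x_1}$. Any one of them can be visited at no extra $\ell^1$ cost, so (8) contradicts maximality. Hence (I) holds.

**(a)** Choose a constant $C_0>0$ such that, with positive probability, $M(L)\le C_0+qL/2$ for all $L$. Put $F=C_0+3\theta+2$, and choose $\eta>0$ with $(2kq+1)\eta<\min(1,\theta/k^2)$. On this event, insert $k$ points with marks in $[F,F+\eta]$ and $|y|\le\eta$. Equal weights on them give
$$\Xi\ge F-\theta/k-2kq\eta.\tag{9}$$
Weights supported on old points have $\Psi\le C_0$. So $w^*$ charges a new point, and $\lambda\ge F-2\theta>0$.

If $w^*$ also charged an old point, its mark would exceed $F-2\theta$, forcing $qD(w^*)/2\ge\theta+2$. Then $\Xi\le F+\eta-qD(w^*)/2$, contradicting (9). If $w^*$ charged fewer than $k$ new points, then $\Xi\le F+\eta-\theta/(k-1)$, again contradicting (9). The insertion principle gives (a).

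**(b)** If $\alpha\ge2d$, the set $\{f\le2\theta,\ q|y|<f^2/(4\theta)\}$ has $\nu$-measure $c\int_0^{2\theta}f^{2d-1-\alpha}df=\infty$. So it a.s. contains a point of $\Pi$. Putting weight $f/(2\theta)$ there gives $\Xi>0$.

If $\alpha<2d$, we show that
$$\mathcal E=\{\Phi(w)\le qD(w)/2\text{ for all }w\}$$
has positive probability. We have $\Phi(w)\le M(D(w))$ and $\Phi(w)\le\sum_{\operatorname{supp}w}f_x^2/(4\theta)$. By (4), there are constants $0<L_0<L_1$ such that, with positive probability, the inequality in $\mathcal E$ holds whenever $D(w)\notin[L_0,L_1]$.

This property survives deleting points. So it holds with positive probability for $\Pi$ restricted to the complement of $B=\{f\ge qL_0/2,\ |y|\le L_1\}$. Independently, $\Pi\cap B=\emptyset$ with positive probability. Together these two events imply $\mathcal E$.

**(c)** Suppose (I) holds, and let $\gamma$ be a route of $A$. Take $x=(f,y)\notin\Pi$ with $f\le f_{x_1}$ and $\operatorname{dist}(y,\gamma)\le f^2/(32\theta q)$. A detour to $y$ costs at most $f^2/(16\theta)$. So (8) gives
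$$\Xi(\Pi\cup\{x\})-\Xi(\Pi)\ge f^2/(16\theta).$$
Deleting $x$ from the new maximiser shows that the left side is at most $f\,w^*_x(\Pi\cup\{x\})$. Thus $w^*_x(\Pi\cup\{x\})\ge f/(16\theta)$.

The $\rho$-neighbourhood of the nonconstant curve $\gamma$ has volume at least $c\rho^{d-1}$, with $c=c(\gamma)>0$. So on (I), when $\alpha\ge2d-1$,
$$\int w_x^*(\Pi\cup\{x\})\,\nu(dx)\ge c'\int_0^{f_{x_1}}f^{2d-2-\alpha}df=\infty.$$
By the Mecke formula, the left side has expectation $\mathbf E\|w^*\|_1\le1$. Hence (I) has probability zero. ∎

## 5. Partial localisation: Theorem 2(d)

A curve of unit length can collect about $u^{-p}$ marks above $u$. Since $p>1$, their sum diverges, which suggests that the mass constraint is always saturated. We show that an *optimal* curve collects polynomially fewer small marks, because it is forced to bend on a positive fraction of scales.

In this section $d\ge2$ and $1<p\le3/2$. Constants $C$ depend only on $d$. "Small" means below an a.s. positive threshold, which may depend on $\Pi,\alpha,\theta$ but not on the curve. Boxes are closed and axis-parallel. Put $g_x=f_x^2/(4\theta q)$.

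A *tour* consists of:

* a curve $\gamma:[0,L]\to\mathbb R^d$ from 0, parametrised by $\ell^1$ length, with $L\le1$;
* a set $A\subset\Pi$, and for each $x\in A$ a time $s_x$ with $\gamma(s_x)=y_x$;
* one exceptional time $s_0$.

For $I=[s,s']$, let $g(I)=\sum_{x\in A:\,s<s_x<s'}g_x$. Call $I$ *regular* if $s_0\notin(s,s')$. The tour is *locally optimal* if, for all regular intervals $I=[s,s']$ and $J=[\sigma,\sigma']$:

* **(O1)** $|I|-|\gamma(s')-\gamma(s)|\le g(I)$.
* **(O2)** $g_x\le g(I)$ for every $x\in\Pi\setminus A$ positioned in the box spanned by $\gamma(s)$ and $\gamma(s')$.
* **(O3)** If $s'\le\sigma$, then $|I|+|J|-|\gamma(s)-\gamma(\sigma)|-|\gamma(s')-\gamma(\sigma')|\le g(I)+g(J)$.

**Proposition 6.** There is $\delta=\delta(d)\in(0,1/12]$ such that a.s., for all small $u$ and all locally optimal tours,
$$\#\{x\in A:f_x\ge u\}\le Cu^{-p+\delta}.$$

### Proof of Theorem 2(d) from Proposition 6

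Let $\alpha_0=d(1+\delta)$ and $d<\alpha<\alpha_0$. Work on the event $\mathcal E$ from Section 4. Insert a point $x_0=(f_0,y_0)$ with $f_0$ small and $|y_0|<g_0:=f_0^2/(4\theta q)$. For $B\subset\Pi\cup\{x_0\}$ with $D(B)<\infty$, put $U(B)=\sum_{x\in B}g_x-D(B)$.

In the enlarged configuration, $\Psi(w)\le qg_0-qD(w)/2$. So only weights with $D(w)\le2g_0$ can be maximisers, and these satisfy $\Psi(w)\le qU(\operatorname{supp}w)$.

The sets $B$ with $D(B)\le2g_0$ form a compact family in the product topology. On it, $D$ is lower semicontinuous, and $\sum_Bg_x$ is continuous by (3). Let $B^*$ maximise $U$ over this family. Then $U(B^*)\ge g_0-|y_0|>0$.

Take a route of $B^*$, and let $A=B^*\setminus\{x_0\}$. Let $s_0$ be a time at which the route visits $y_0$ if $x_0\in B^*$, and $s_0=0$ otherwise. This tour is locally optimal. Indeed, if (O1), (O2) or (O3) failed, the corresponding move below would increase $U$ without increasing the length:

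1. Replace $\gamma|_I$ by a segment.
2. Replace $\gamma|_I$ by two segments through $y_x$.
3. Delete $\gamma|_I$ and $\gamma|_J$, and reconnect by traversing $\gamma|_{[s',\sigma]}$ backwards. This is the 2-opt move for the travelling salesman problem.

Since $p-\delta<1$, Proposition 6 gives
$$\sum_{x\in B^*}f_x\le f_0+C\int_0^{M(2g_0)}u^{-p+\delta}du<2\theta$$
for small $f_0$. So $w_x=\mathbf 1_{B^*}(x)f_x/(2\theta)$ is a weight with mass in $(0,1)$. It satisfies $\Psi(w)=qU(B^*)$, so it is a maximiser. The pairs $(\Pi,x_0)$ considered have positive $\mathbf P\otimes\nu$-measure, and the insertion principle proves (d). ∎

### Proof of Proposition 6

Let $v_j(I)$ be the total variation of the coordinate $\gamma_j$ on $I$, so that $\sum_jv_j(I)=|I|$. Put
$$G(I)=\Big(\prod_jv_j(I)\Big)^{1/d}\le|I|.$$
By Hölder's inequality, subdividing intervals does not increase $\sum G$. We shall prove that this sum decays polynomially in the mesh.

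**Step 1: $G$ controls the number of points.** Let $p<p'\le2$. We claim there is $K$ such that a.s., for small $u$, every box in $[-2,2]^d$ of volume at most $u^{dp'}$ contains at most $K$ points with mark at least $u$.

Let $2^{-n-1}\le u\le2^{-n}$ and $V=2^{-ndp'}$. Enlarge the box within $[-2,2]^d$ to volume $V$, and round its sides up to powers of 2. It is then covered by $2^d$ dyadic boxes of volume in $[V,2^dV]$, drawn from a family of size $O(n^d/V)$. Each contains $k$ or more points of mark at least $2^{-n-1}$ with probability $O(2^{-ndk(p'-p)})$. If $k(p'-p)>p'$, Borel–Cantelli gives the claim with $K=2^dk$.

Any interval $I$ can be cut into at most $dl$ pieces on which every $v_j$ is at most $v_j(I)/l$. Taking $l=\lfloor G(I)u^{-p'}\rfloor+1$ gives, for small $u$,
$$\#\{x\in A:s_x\in I,\ f_x\ge u\}\le dK\big(1+G(I)u^{-p'}\big).\tag{10}$$

Until the end of Step 6 we take $p'=7/4$, so $K$ depends only on $d$. Call a time *$\rho$-special* if it is $s_0$, or is $s_x$ with $f_x\ge\rho^{4/7}$. Call $I$ *$\rho$-clean* if $|I|\le\rho$ and its interior contains no $\rho$-special time.

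For such $I=[s,s']$, integrating (10) against $2u\,du$ over $(0,\rho^{4/7})$ gives $g(I)=O(\rho^{8/7})$. With (O1) we get, for small $\rho$,
$$\sum_j\big(v_j(I)-|\gamma_j(s')-\gamma_j(s)|\big)\le g(I)\le\rho^{9/8}.\tag{11}$$

**Step 2: the curve leaves holes.** We claim there is an integer $T=T(d)$ with the following property. Let $\rho$ be small, and let $Q$ be a box with sides $l_j\in[\rho^{9/8},\rho]$. Divide each side into $T$ equal parts. Then $\gamma$ misses one of the $T^d$ resulting cells.

Split $[0,L]$ into intervals of length $\rho$ and one shorter remainder. Keep those whose image meets $Q$. Their images lie in a cube of side $3\rho$, so by Step 1 they contain at most $C$ special times in total.

No two clean intervals of length $\rho$ can have both their initial points and their terminal points within distance $\rho/2$ of each other. Otherwise (O3) and (11) would give $\rho\le2\rho^{9/8}$. By the pigeonhole principle, at most $C$ intervals were kept.

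Cut these at the special times, and shrink each piece to the interval between its first and last visits to $Q$. This covers $\gamma^{-1}(Q)$ by at most $C$ clean intervals whose endpoints are mapped into $Q$. By (11), each has $v_j\le2l_j$ for all $j$. Each can therefore be cut into at most $2dT$ pieces, every one meeting at most $3^d$ cells. So $\gamma$ meets at most $CT$ cells, and $CT<T^d$ for large $T$.

**Step 3: good boxes.** Given a box $Q$ with sides $7h_1,\dots,7h_d$, *normalise* it as follows. Translate its lower corner to 0, divide coordinate $j$ by $h_j$, and divide marks by $(\prod_jh_j)^{1/\alpha}$. The result is a Poisson process of intensity $\nu$ over $[0,7]^d$. Call $Q$ *good* if this process satisfies:

* **(G1)** Every cube of side $1/(4T)$ in $[0,7]^d$ contains a point with mark at least $u_0$.
* **(G2)** Every subset $B$ with $D(B)\le10d$ has $\sum_{x\in B,\,f_x<u_1}f_x^2<u_0^2$.
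* **(G3)** No three points with marks at least $u_1$ lie within sup-distance $\eta$ of one line.

Otherwise call $Q$ *bad*. Boxes that are disjoint are good or bad independently.

For any $\varepsilon>0$ we can arrange $\mathbf P(Q\text{ is bad})\le\varepsilon$, uniformly in $p\in(1,3/2]$. First choose $u_0$ small, using a grid of mesh $1/(8T)$. Then choose $u_1$ small, using (3). Finally choose $\eta\le1/24$ small: since $d\ge2$, the expected number of triples violating (G3) tends to 0 with $\eta$. We fix $\varepsilon=\varepsilon(d)$ in Step 5.

**Step 4: straight pieces lie in bad boxes.** Let $b=20(K+2)$, and choose an integer $m$ with $6b^{1-m}\le\eta/2$. The *children* of an interval are its $b$ equal subintervals. Call $I$:

* *thick* if $\min_jv_j(I)\ge|I|^{17/16}$;
* *straight* if each of its $b^m$ equal subintervals $J$ satisfies $|b^mv_j(J)-v_j(I)|\le b^{-m}v_j(I)$ for all $j$.

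For thick $I$, let $h_j=h_j(I)$ be the largest power of 2 not exceeding $v_j(I)/b$. For a child $J=[s_1,s_2]$, put
$$Q(J)=\prod_j[(i_j-3)h_j,(i_j+4)h_j],\qquad i_j=\lfloor\gamma_j(s_1)/h_j\rfloor.$$

*Claim.* If $I$ is thick and straight, $\rho=|I|$ is small, and the child $J$ is $\rho$-clean, then $Q(J)$ is bad.

Straightness gives $v_j(J)\le3h_j$. So $\gamma(J)\subset Q(J)$, and $\gamma|_J$ has normalised length at most $3d$. For $s\in J$, straightness also shows that $v_j([s_1,s])$ is within $3b^{-m}v_j(I)$ of $v_j(I)(s-s_1)/\rho$.

Let $\varsigma_j$ be the sign of $\gamma_j(s_2)-\gamma_j(s_1)$. The function $v_j([s_1,s])-\varsigma_j(\gamma_j(s)-\gamma_j(s_1))$ is nondecreasing in $s$, so by (11) it lies in $[0,\rho^{9/8}]$. Using thickness, for $s\in J$ we obtain
$$\Big|\gamma_j(s)-\gamma_j(s_1)-\varsigma_jv_j(I)\frac{s-s_1}\rho\Big|\le3b^{-m}v_j(I)+\rho^{9/8}\le\eta h_j.\tag{12}$$

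Suppose $Q(J)$ is good. By (12) and (G3), at most two points on $\gamma(J)$ have normalised mark at least $u_1$. So one of the three thirds of $J$, say $J'$, has none of their times $s_x$ in its interior. By (G2), the squares of the normalised marks counted in $g(J')$ sum to less than $u_0^2$.

By (12), the box spanned by the endpoints of $\gamma|_{J'}$ has sides at least $h_j/4\ge\rho^{9/8}$. By Step 2 and (G1), it contains a point $x$ that lies off $\gamma$ and has normalised mark at least $u_0$. Then $x\notin A$ and $g_x>g(J')$, contradicting (O2). This proves the claim.

**Step 5: at most half of the scales are straight.** We show that a.s., for large $n$, the following holds for every locally optimal tour. If $I_n\supset\dots\supset I_{2n}$ are thick $b$-adic intervals in $[0,L]$ with $|I_k|=b^{-k}$, then at most $n/2$ of $I_n,\dots,I_{2n-1}$ are straight.

Fix $s\in I_{2n}$. Suppose $I_k$ is straight, where $k<2n$, and put $\rho=b^{-k}$. The interval $I_k$ contains at most $K+1$ $\rho$-special times, so it has 20 consecutive children whose union is $\rho$-clean.

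By (11), the values of $\gamma_1$ at the starts of the first and last of these children differ by more than $16v_1(I_k)/b$. So for one of these two, say $J_k$, the starting value differs from $\gamma_1(s)$ by more than $8v_1(I_k)/b$. Hence
$$4v_1(I_k)/b<|y_1-\gamma_1(s)|\le2v_1(I_k)\qquad\text{for all }y\in Q(J_k).$$
For $k'>k$, straightness gives $v_1(I_{k'})\le2v_1(I_k)/b$. So the boxes $Q(J_k)$ are disjoint. By Step 4 they are all bad.

We now count the families of boxes that can arise.

* For each $j$, the integers $-\log_2h_j(I_k)$ are nondecreasing in $k$ and, by thickness, lie in $[0,Cn]$. This gives at most $C^n$ choices.
* There are at most $C^n$ choices for the integers $\lfloor\gamma_j(s)/h_j(I_{2n})\rfloor$. These determine $\lfloor\gamma_j(s)/h_j(I_k)\rfloor$ for every $k$.
* There are at most $2^n$ choices for the set of straight levels, and then at most $(4b+3)^d$ choices for each box.

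So the family belongs to a deterministic list of at most $C_1^n$ families. The constant $C_1$ depends only on $d$, and in particular not on $\varepsilon$ or $m$.

Take $\varepsilon=(2C_1)^{-2}$. The probability that some listed family of more than $n/2$ disjoint boxes is entirely bad is at most $C_1^n\varepsilon^{n/2}=2^{-n}$. Borel–Cantelli completes the step.

**Step 6: decay of $\sum G$.** If $I$ is not straight, its $b^m$ equal subintervals satisfy
$$\sum_JG(J)\le(1-c)G(I),\qquad c=c(d)\in(0,1).\tag{13}$$
This is trivial if $G(I)=0$. Otherwise, $G(J)/G(I)$ is the geometric mean of the ratios $v_j(J)/v_j(I)\in[0,1]$. Their arithmetic means sum to 1 over $J$. For every $J$, the number $b^{-m}$ is a weighted average of these ratios. So for some $J$, two of the ratios differ by at least $b^{-2m}$. By compactness, the arithmetic mean for this $J$ exceeds the geometric mean by a fixed $c>0$. This proves (13).

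Let $n\ge m$ be large. Partition $[0,b^{-n}\lfloor b^nL\rfloor]$ into $b$-adic intervals of length $b^{-3n}$. The remainder of $[0,L]$ has $G\le b^{-n}$.

A non-thick interval $I$ has $G(I)\le|I|^{1+1/(16d)}$. So the intervals having a non-thick ancestor at a level in $[n,2n]$ contribute at most $b^{-n/(16d)}$ to $\sum G$.

For a residue $i$ modulo $m$, let $k_i(I)$ count the non-straight ancestors of $I$ at levels in $[n,2n)$ congruent to $i$. Iterating (13) gives
$$\sum_IG(I)(1-c)^{-k_i(I)}\le1.$$
By Step 5, every interval not yet accounted for has $k_i(I)\ge n/(2m)$ for some $i$. These intervals therefore contribute at most $m(1-c)^{n/(2m)}$.

We conclude that, for some $\delta=\delta(d)\in(0,1/12]$ and all large $n$, the interval $[0,L]$ has a partition into at most $b^{3n}+1$ intervals with $\sum G\le b^{-12\delta n}$.

Given small $u$, choose $n$ with $b^{3n}\le u^{-1/2}<b^{3n+3}$. Sum (10) over this partition, now with $p'=p+\delta$. This gives
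$$\#\{x\in A:f_x\ge u\}\le C\big(u^{-1/2}+u^{2\delta}u^{-p-\delta}\big)\le Cu^{-p+\delta}.\qquad∎$$

## 6. Proof of Theorem 3

Here $q>1$, so $\beta\to\infty$ polynomially in $t$, and $t=o(n_t)$. Note that $\beta t^2=\Lambda n_t^2$. Statement (1) is equivalent to $\log Z_t=-2\Lambda n_t+o(n_t)$. Constants may now depend on $\Pi$.

**Step 1: lower bound.** Drop the nonnegative potential. Keep only self-avoiding skeletons with $R=\lceil n_t\rceil$ sites; there are at least $\kappa^{R-1}$ of them. Write the local times as $t/R+u_i$ with $\sum u_i=0$. Then $\|\ell_t\|_2^2=t^2/R+\|u\|_2^2$, and
$$\int_{\sum u_i=0}e^{-\beta\|u\|_2^2}\,du_1\cdots du_{R-1}=R^{-1/2}(\pi/\beta)^{(R-1)/2}.$$
After normalisation, the integrand is the law of $R$ i.i.d. $N(0,1/(2\beta))$ variables minus their average. The constraints $u_i\ge-t/R$ hold if all these variables have modulus at most $t/(2R)$. This has probability $e^{-o(R)}$, because $\sqrt\beta\,t/R\to\infty$. Therefore
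$$Z_t\ge e^{-2dt-\beta t^2/R-o(R)}\big(\kappa\sqrt{\pi/\beta}\big)^{R-1}\ge e^{-2\Lambda n_t-o(n_t)}.\tag{14}$$

**Step 2: removing the potential.** Let $V=N_t+1$ and $S=\sum_{z\in\mathcal R_t}\xi(z)^2$. On (Z), Theorem 1 gives $\mathbb P_t(V>\varepsilon r)\to0$ for every $\varepsilon>0$.

Let $\varepsilon$ be small and suppose $V\le\varepsilon r$. By (6), $D(w_t)\le(2d+1)V/r$. Using (4), $\xi(z)\le aF_z+1$ and $a^2/\beta=\Gamma/\theta$, we get
$$S/\beta\le CV\big[(V/r)^\chi\log t+1/\beta\big].\tag{15}$$
In particular, $H_t\le S/(4\beta)\le\frac18V\log t$ for small $\varepsilon$ and large $t$.

Since $r^{3/4}\gg t^{3/2}$, for $n+1>r^{3/4}$ we have $\mathbb P(N_t=n)\le(2det/n)^n\le t^{-(n+1)/4}$. So paths with $r^{3/4}<V\le\varepsilon r$ contribute at most $e^{-r^{3/4}}$ to $Z_t$, which is negligible by (14). Hence
$$\mathbb P_t(\mathcal T)\to1,\qquad\text{where }\mathcal T=\{V\le r^{3/4}\}.$$

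Put $\eta=(\log t)^{-2}$ and $\beta'=(1-\eta)\beta$. We have $\xi\ell\le\eta\beta\ell^2+\xi^2/(4\eta\beta)$. So by (15) there is $\varepsilon_t\to0$ such that
$$H_t\le-\beta'\|\ell_t\|_2^2+\varepsilon_tV\qquad\text{on }\mathcal T.\tag{16}$$

**Step 3: sharp upper bound.** For a skeleton $\omega$, let $\operatorname{rad}\omega$ be its maximal Euclidean distance from 0. Let $s>0$, $b\ge0$ and $\zeta=e^{-s/2}/\kappa$. Suppose that for some $m$,
$$\zeta^m\sum_{\omega\text{ self-avoiding, $m$ steps}}e^{b\operatorname{rad}\omega}<1.\tag{17}$$
We claim that, with $\omega$ the skeleton of $X$,
$$\log\mathbb E[e^{H_t+b\operatorname{rad}\omega};\mathcal T]\le-2\Lambda n_t+(s+o(1))n_t.\tag{18}$$

Define $h>0$ by $e^{\beta'h^2}\sqrt{\pi/\beta'}=e^{-s}/\kappa$. Then $\beta'h^2=\Lambda-s+o(1)$ and $h\to0$. Since $\eta\Lambda\to0$,
$$2\beta'ht=2\Lambda n_t-(s+o(1))n_t.$$

Consider a skeleton that visits $R$ distinct sites, the site $z$ being visited $k_z$ times. Its local times have density $e^{-2dt}\prod_z\ell_z^{k_z-1}/(k_z-1)!$ in any $R-1$ of the coordinates. Completing the square gives
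$$-\beta'\|\ell\|_2^2=-2\beta'ht+\beta'h^2R-\beta'\sum_{z\in\mathcal R_t}(\ell_z-h)^2.$$
We have $\ell^{k-1}/(k-1)!\le h^{k-1}e^{\ell/h}$, and $e^{1+1/(4\beta'h^2)}\le3$ for large $t$. So for each $k\ge2$, the function $\frac{\ell^{k-1}}{(k-1)!}e^{-\beta'(\ell-h)^2}$ is at most $(3h)^{k-1}$ times a translate of $e^{-\beta'\ell^2}$. This is trivially true for $k=1$ as well.

Integrate $R-1$ of these Gaussian factors over $\mathbb R$, and bound the last by 1. With (16), the expectation in (18) is then at most
$$e^{-2\beta'ht}\sqrt{\beta'/\pi}\;\zeta\sum_{n\ge0}B_n,\qquad B_n=\sum_{\omega:\ n\text{ steps}}\zeta^{R-1}(4h)^{n+1-R}e^{b\operatorname{rad}\omega}.$$

In $B_n$, a step to a new site has weight $\zeta$, and any other step has weight $4h\le\zeta$. A step that is new for a concatenated walk is also new within its own piece, and $\operatorname{rad}$ is subadditive. So $B_{n+n'}\le B_nB_{n'}$. As $h\to0$, $B_m$ tends to the left side of (17). Thus $\sum_nB_n$ stays bounded, which proves (18).

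For $b=0$, condition (17) holds for every $s>0$ and large $m$. With (14) and $\mathbb P_t(\mathcal T)\to1$, this proves (1).

**Step 4: local times.** Let $\mathcal V=\sum_{z\in\mathcal R_t}(\ell_t(z)/t-1/R_t)^2$, so that $\|\ell_t\|_2^2=t^2(1/R_t+\mathcal V)$. Take $\sigma=\log(n_t/t)\sim\Lambda$. By (16), on $\mathcal T$,
$$H_t-\sigma N_t\le\sigma-(1-o(1))\Lambda n_t(2+Y),$$
where
$$Y=\Big(\frac{n_t}{R_t}+\frac{R_t}{n_t}-2\Big)+\frac{V-R_t}{n_t}+n_t\mathcal V.$$
By (7) and (14), $Y\to0$ in $\mathbb P_t$-probability. Its three terms are nonnegative, so each tends to 0. Cauchy–Schwarz now gives (2).

**Step 5: displacement.** If $d=1$, then $2(R_t-1)-N_t\le|X_t|\le N_t$, and (2) gives the claim.

For $d\ge2$ we use [DH, Theorem 1.1]: for every $v>0$ there is $b>0$ such that, for all $m$, at most $e^{-bm}c_m$ of the $m$-step self-avoiding walks have $\operatorname{rad}\omega\ge vm$.

The sum in (17) is then at most $2c_me^{bvm}$. So (17) holds with $s=4bv$ and $m$ large. By (14) and (18),
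$$\mathbb P_t(\mathcal T,\ \operatorname{rad}\omega\ge5vn_t)\le e^{-(bv-o(1))n_t}\to0.$$
Since $v>0$ is arbitrary, the proof is complete. ∎
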